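\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\slab}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{THE ALEXANDROV PROBLEM IN QUOTIENTS AND SLABS OF THE SPACES
BETWEEN $\hr$ AND $\mathbb H^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homogeneous metrics $e^{2r}dx_1^2+e^{2cr}dx_2^2+dr^2$ include
$\mathrm{Sol}_3$ ($c=-1$), $\hr$ ($c=0$) and $\mathbb H^3$ ($c=1$). For
$0\le c\le1$ we classify the compact Alexandrov embedded surfaces of constant
mean curvature in the quotient by any lattice of translations in $(x_1,x_2)$.
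This extends a theorem of Menezes for $c=0$. For $0<c\le1$ we also remove the
periodicity: a connected properly embedded constant mean curvature surface on
which $r$ is bounded is a level set of $r$ or a sphere. Both statements fail
for every $c<0$.
\end{abstract}

\section{Introduction}

A closed embedded surface of constant mean curvature in $\R^3$ or in
$\mathbb H^3$ is a round sphere. This is Alexandrov's theorem, and the
Alexandrov problem asks for the corresponding classification in other
three-manifolds.

The reflection method gives an answer when there are enough mirror planes.
Hsiang and Hsiang \cite{HH} applied it in $\hr$. Rosenberg observed that two
orthogonal foliations by mirror planes already force genus zero. This covers
$\mathrm{Sol}_3$ and every semidirect product $\R^2\rtimes_A\R$ with $A$
symmetric (see \cite{DM,MP}). Meeks, Mira, P\'erez and Ros \cite{MMPR} proved
that a sphere in such a space is determined by its constant mean curvature.

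Quotients of $\hr$ were studied by Mazet, Rodr\'iguez and Rosenberg \cite{MRR}
and by Menezes \cite{Men}. Menezes took the quotient by a parabolic and a
vertical translation. She proved that a compact embedded constant mean
curvature surface there is the quotient of a horocylinder, of a rotational
sphere or of a vertical unduloid. Without periodicity, Mazet \cite{Maz} showed
that cylindrically bounded properly embedded surfaces of constant mean
curvature and finite topology in $\hr$ are rotational. In $\mathbb H^3$,
do~Carmo and Lawson \cite{dCL} characterized the horospheres as the properly
embedded constant mean curvature surfaces with one point at infinity.

In this paper we place the theorem of Menezes in the family
$$X_c=\bigl(\R^3,\ e^{2r}dx_1^2+e^{2cr}dx_2^2+dr^2\bigr),\qquad -1\le c\le1 .$$
Up to scaling, these are all the spaces $\R^2\rtimes_A\R$ with $A$ symmetric
and nonzero. A lattice $\Lambda$ of translations in $(x_1,x_2)$ gives a
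quotient $\mathcal M=X_c/\Lambda$, foliated by flat tori of mean curvature
$(1+c)/2$. The space of \cite{Men} is the case where $c=0$ and $\Lambda$ is
generated by a vector on each axis. We solve the Alexandrov problem in
$\mathcal M$ for every $c\ge0$ and every $\Lambda$, and we allow Alexandrov
embedded surfaces (Theorem \ref{periodic}). The solutions are the flat tori,
the spheres and, only when $c=0$, the vertical unduloids. The range $c\ge0$ is
optimal (Proposition \ref{tubes}). For $c>0$ we then prove the same
classification for properly embedded surfaces in a slab $r_0\le r\le r_1$ of
$X_c$, with no assumption on periodicity, topology or curvature
(Theorem \ref{slab}).

The proofs in \cite{Men} and \cite{dCL} reflect in planes that avoid the center
of the horocycles or horospheres. For $0<c<1$ the only mirror planes are
$\{x_i=\lambda\}$. All of them may meet the surface, and then the reflection
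cannot start. The integral formulas of Montiel \cite{Mon} and Brendle \cite{Br}
do not apply either, since the tori are not umbilic. We use instead the fluxes
of the surface across the two families of planes. Each flux is nonnegative, and
it vanishes only if the surface is a symmetric bigraph. The first variation
along $\partial_r$ says that the first flux plus $c$ times the second is zero.

The sign of the flux is obtained by comparison with a graph. This idea comes
from the positive flux lemma of Korevaar, Kusner, Meeks and Solomon
\cite{KKMS} (see also \cite{KK,Maz}). In the nonperiodic case we also draw on
White's area estimates \cite{Wh}, on Sch\"atzle's study of limits of boundaries
\cite{Sch}, and on the balancing of forces between tangent spheres, familiar
from the constructions of Kapouleas \cite{Ka}.

Section \ref{prelim} fixes notation. Section \ref{sec-periodic} contains the
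flux inequality and the classification in $\mathcal M$. The examples for $c<0$
are in Section \ref{sec-examples}, and Section \ref{sec-slab} treats surfaces
in a slab.

\section{Preliminaries}\label{prelim}

Put $a_1=1$, $a_2=c$ and $\kappa_0=1+c$. An \emph{$H$-surface} has constant
mean curvature $H\ge0$. We write $\kappa=2H$ and choose the unit normal $N$
opposite to the mean curvature vector. Its components in the orthonormal frame
$e^{-r}\partial_1,e^{-cr}\partial_2,\partial_r$ are $N_1,N_2,N_r$. The
\emph{leaves} $\{r=s\}$ have mean curvature $\kappa_0/2$, with $N=\partial_r$.
A \emph{slab} is a set $\slab=\{r_0\le r\le r_1\}$, and a \emph{translation} is
a translation in $x=(x_1,x_2)$. Translations and the reflections
$x_i\mapsto2\lambda-x_i$ are isometries. For $b\in\R^2$ the field
$$K_b=\partial_r-\sum_i a_i(x_i-b_i)\partial_i$$
is a Killing field. When $c=0$, the coordinate $x_2$ is the height in $\hr$.

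The Hessian of $r$ is diagonal in this frame, with entries $1,c,0$. Hence
\begin{equation}\label{divr}
\dv\partial_r=\kappa_0,\qquad \dv_\Sigma\partial_r=\sum_i a_i(1-N_i^2).
\end{equation}
Since $\Delta_\Sigma r=\dv_\Sigma\partial_r-\kappa N_r$ and $a_i\le1$, every
$H$-surface satisfies
\begin{equation}\label{subharm}
\Delta_\Sigma e^r\ge(\kappa_0-\kappa)e^r .
\end{equation}
If $\Sigma=\partial\Omega$ and $N$ points outward, then for compactly supported
vector fields $Z$
\begin{equation}\label{firstvar}
\int_\Sigma\dv_\Sigma Z=\kappa\int_\Omega\dv Z .
\end{equation}

A compact immersed surface is \emph{Alexandrov embedded} if its immersion
extends to an immersion of a compact three-manifold that it bounds. By
\cite{MMPR}, for each $H>\kappa_0/2$ the space $X_c$ contains an immersed
$H$-sphere, which is unique up to isometry and is Alexandrov embedded.

Fix $i\in\{1,2\}$ and put $Y=\partial_i$, $\varphi=|Y|$. We identify the planes
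$P_\lambda=\{x_i=\lambda\}$ with one another along $Y$. The graph
$x_i=\lambda+f$ is an $H$-surface with $\langle N,Y\rangle>0$ exactly when
\begin{equation}\label{pde}
-\dv J_f=\kappa\varphi,\qquad
J_f=\frac{\varphi^2\nabla f}{\sqrt{1+\varphi^2|\nabla f|^2}} .
\end{equation}
We then call $f$ a \emph{solution}. Note that $|J_f|=|Y^\top|<\varphi$, where
$Y^\top$ is the part of $Y$ tangent to the graph.

We use two results of Dajczer, de Lira and Ripoll \cite[Theorems 1 and 2]{DLR}.
The Dirichlet problem for \eqref{pde} with continuous data is solvable on small
discs. The gradient of a solution at the center of a disc is bounded in terms
of the radius, the oscillation and bounds for the geometry. By rescaling this
estimate, a solution with $0\le f\le C\dist(\cdot,\Gamma)$ near a smooth
boundary arc $\Gamma$ is Lipschitz, and therefore smooth, up to $\Gamma$.

An open set $\Omega$ is \emph{$H$-convex} if the following holds. Whenever a
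$C^2$ domain lies in $\Omega$ near $p\in\partial\Omega$ and has $p$ on its
boundary, its mean curvature at $p$ for the inner normal is at least $H$.

\section{The Alexandrov problem for doubly periodic surfaces}
\label{sec-periodic}

Let $\Lambda$ be any lattice of translations and $\mathcal M=X_c/\Lambda$.
Denote by $\mathbb T(s)$ the quotient of the leaf $\{r=s\}$.

\begin{theorem}\label{periodic}
Let $0\le c\le1$. Every compact connected $H$-surface $\Sigma$ immersed in
$\mathcal M$ has $H\ge\frac{1+c}2$, and the following hold.
\begin{enumerate}
\item In the case of equality, the image of $\Sigma$ is one of the tori
$\mathbb T(s)$.
\item If the inequality is strict and $\Sigma$ is embedded or Alexandrov
embedded, then either $\Sigma$ is the projection of an $H$-sphere of $X_c$, or
$c=0$ and $\Sigma$ is a quotient of a vertical unduloid (possibly a cylinder).
\end{enumerate}
\end{theorem}

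The proof rests on three lemmas, stated in the generality needed in
Section~\ref{sec-slab}. In them $\kappa>\kappa_0$, and a slab $\slab$ is fixed.

\subsection{A graph over each plane section}

Let $\Omega\subset\slab$ be $H$-convex and put
$D=D_\lambda=\Omega\cap P_\lambda$. A \emph{chord} is a component of the
intersection of $\Omega$ with an orbit of $Y$. Write the chord through a point
of $D$ as $\lambda-w^-<x_i<\lambda+w^+$, and put $w=\min(w^+,w^-)$.

The functions $w^\pm\colon D\to(0,\infty]$ are lower semicontinuous. By
$H$-convexity they are viscosity supersolutions of \eqref{pde}; for $w^-$ we
use the reflection in $P_\lambda$. So the strong maximum principle holds: a
solution $f\le w^+$ on a connected open set that equals $w^+$ at one point
equals it everywhere, and likewise for $w^-$. Subtracting constants, we see
that a solution on a closed disc in $D$ which is at most $w$ on the boundary is
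at most $w$ inside.

\begin{lemma}\label{graph}
There is $L=L(c,H,\slab)$ such that each $D_\lambda$ carries a solution
$f_\lambda$ with $0\le f_\lambda\le\min(w,L)$. It can be chosen to depend
measurably on $\lambda$ and equivariantly under translations of $\Omega$.
\end{lemma}

\begin{proof}
Take $i=1$; the other case is the same. Let $\mathcal P$ be the class of
continuous $W^{1,1}$ weak subsolutions $g$ of \eqref{pde} with compact support
in $D$ and $0\le g\le w$. It contains $0$. It is closed under maxima and under
replacement by the solution in a small disc. If $\mathcal P$ is uniformly
bounded, Perron's argument shows that $f_\lambda=\sup\mathcal P$ is a solution.
This choice is equivariant. It is lower semicontinuous in $\lambda$, because
$(g-\varepsilon)_+$ stays in $\mathcal P$ when $\lambda$ changes slightly. It
remains to bound $\mathcal P$, as $w$ may be unbounded.

First, $\Omega$ contains no closed coordinate square of side $2L_0$ in a leaf
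$\{r=s\}$, if $L_0$ is large. Otherwise let $b$ be its center, and consider the
surfaces $r=s+\tau\chi((x-b)/L_0)$, where $\chi$ is a fixed bump function and
$0\le\tau\le r_1-r_0$. Their mean curvature is $\kappa_0/2+O(1/L_0)<H$. The
first one to meet $\partial\Omega$ contradicts $H$-convexity.

Let $U$ be the set of points whose translates by $(\tau,0)$, $|\tau|\le L_0$,
all lie in $\Omega$. It is open and $H$-convex, and its chords in the direction
$\partial_2$ have coordinate length at most $2L_0$. Thus Perron's argument
gives a solution on each section $U\cap\{x_2=\mathrm{const}\}$. Testing these
equations with $0\le\psi\in C^1_c(U)$ gives
$\kappa\int\psi\le\int|\nabla'\psi|$, where $\nabla'$ is the gradient along the
sections. Integration along the chords gives
$\int\psi\le C\int|e^{-cr}\partial_2\psi|$. Together these give
$$(\kappa+2\delta)\int\psi\le\int|\nabla\psi|,\qquad
\kappa+2\delta=\sqrt{\kappa^2+C^{-2}} .$$
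Apply this to the product of a function on $D$ supported in $\{w>L_1\}$ and a
tent function of $x_1$ supported in $|x_1-\lambda|\le L_1-L_0$. For $L_1$ large
we obtain
\begin{equation}\label{cheeger}
(\kappa+\delta)\int_D\varphi\psi\le\int_D\varphi|\nabla\psi|
\end{equation}
for all $0\le\psi\in W^{1,1}$ with compact support in $\{w>L_1\}$.

Now let $g\in\mathcal P$ and $k>L_1$. For $j\in\mathbb Z$ put
$\eta=e^{-\tau|x_2-j|}$, with $\tau$ so small that
$|\nabla\eta|\le\delta\eta/4$ in the slab. Test the inequality for $g$ with
$\psi=\eta(g-k)_+$. Since $\langle J_g,\nabla g\rangle\ge\varphi|\nabla g|-1$,
$$\int\varphi|\nabla\psi|\le\Bigl(\kappa+\frac\delta2\Bigr)\int\varphi\psi
+\int_{\{g>k\}}\eta .$$
Let $\omega(k)$ be the supremum over $j$ of the area of
$\{g>k,\ |x_2-j|\le1\}$; it is at most $C$. By \eqref{cheeger} and the Sobolev
inequality, $\|\psi\|_2\le C\|\nabla\psi\|_1\le C\omega(k)$. Hence
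$\omega(k')\le C\omega(k)^2/(k'-k)^2$ for $k'>k$. Stampacchia's iteration gives
$\omega(L)=0$ for some $L$ independent of $g$.
\end{proof}

\subsection{The flux inequality}

Suppose that $\partial\Omega$ is rectifiable with locally finite area. A point
$p\in\partial\Omega$ is \emph{regular} if near $p$ the set $\Omega$ is the mean
convex side of a smooth $H$-surface. It is \emph{thin} if, in the ball of
radius $\rho$ about $p$, the set $\Omega$ lies within $o(\rho)$ of the tangent
plane of $\partial\Omega$. We call an $H$-convex set $\Omega\subset\slab$
\emph{admissible} if its boundary is as above and almost every boundary point
is regular or thin. Let $\Gamma=\Gamma_\lambda$ be the set of regular points at
which $\partial\Omega$ meets $P_\lambda$ transversally.

\begin{lemma}\label{flux}
Let $\Omega$ be admissible. For almost every $\lambda$, and every bounded
solution $f$ on $D$ with $0\le f\le w$, the formula
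$$G_f(\eta)=\int_\Gamma\eta|Y^\top|
-\int_D\bigl(\kappa\varphi\eta-\langle J_f,\nabla\eta\rangle\bigr),
\qquad\eta\in C^1_c(P_\lambda),$$
defines a nonnegative measure. If $G_f=0$, then on each component of $D$ we
have $f\equiv w^+$ or $f\equiv w^-$, and $\Gamma$ meets no open piece of
$\partial\Omega$ that is everywhere tangent to $Y$.
\end{lemma}

\begin{proof}
Call such a piece \emph{cylindrical}, and let $\Gamma_0\subset\Gamma$ be the
set where $Y$ is not tangent to $\partial\Omega$. The regular part of
$\partial\Omega$ is analytic. By the coarea formula, almost every $\lambda$
therefore has the following properties. Almost every point of $\Gamma$ lies in
$\Gamma_0$ or in a cylindrical piece. The closed set
$E=(\partial\Omega\cap P_\lambda)\setminus\Gamma$ has locally finite length,
and $D$ has density zero at almost every point of $E$.

A compact part of $E$ can then be covered by small discs, with bounded sum of
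radii, of which $D$ fills an arbitrarily small fraction, together with discs of
arbitrarily small total radius. This gives cutoffs $\chi$ that vanish near $E$,
tend to $1$ off $E$, and satisfy $\int_D|\nabla\chi|\to0$. So $E$ does not
contribute to the divergence theorem for bounded fields on $D$. In particular
every component of $D$ has an arc of $\Gamma$ in its boundary, since otherwise
its indicator function would be constant on $P_\lambda$. Also
$$G_f(\eta)=\int_\Gamma\eta\,(|Y^\top|-t),$$
where $t$ is the weak trace of the inner normal component of $J_f$, and
$|t|\le\varphi$.

On $\Gamma\setminus\Gamma_0$ we have $|Y^\top|=\varphi\ge t$. Near a point of
$\Gamma_0$ the surface is a graph over $P_\lambda$. There $w$ equals one of
$w^\pm$, and it is a solution, smooth up to $\Gamma$ and zero on $\Gamma$.
Since $0\le f\le w$, the function $f$ is also smooth up to $\Gamma$, and
$t=|J_f|\le|J_w|=|Y^\top|$. Thus $G_f\ge0$.

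Assume that $G_f=0$, and suppose that $q\in\Gamma$ lies in a cylindrical piece.
With $d=\dist(\cdot,\Gamma)$ we have
$-\dv(\varphi\nabla d)=\kappa\varphi+O(d)$ near $q$. We use Serrin's barrier
\cite[Chapter 14]{GT},
$$g=M\dist(\cdot,q)^2+\psi(d)-1,\qquad\psi(d)=\nu^{-1}\log(1+kd),$$
on $O=D\cap\{\dist(\cdot,q)<\rho,\ d<k^{-1/2}\}$. Fix $\rho$ small and $M$ with
$M\rho^2>\sup f+1$. We have $\psi''=-\nu\psi'^2$ and $d\le1/(\nu\psi')$.
Therefore, where $\psi'$ is large,
$$-\dv J_g-\kappa\varphi\ge\frac{\nu}{C\psi'}-\frac C{\psi'}-Cd .$$
Taking first $\nu$ and then $k$ large, we make the right side positive in $O$
and $g>f$ on $\partial O\cap D$.

Test the difference of the equations for $g$ and $f$ with $(f-g)_+$ times a
cutoff that rises linearly from $d=\varepsilon$ to $d=2\varepsilon$. Since
$\langle J_g-J_f,\nabla f-\nabla g\rangle\le0$, the result is at most
$$\frac C\varepsilon\int_{O\cap\{\varepsilon<d<2\varepsilon\}}
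\bigl(\varphi-\langle J_f,\nabla d\rangle\bigr).$$
This tends to zero, because $t=\varphi$ near $q$. Hence $f\le g$ in $O$, which
is impossible since $g(q)=-1$.

It follows that $\Gamma_0$ is dense in $\Gamma$, so each component of $D$ has a
boundary point in $\Gamma_0$. There $|\nabla f|=|\nabla w|$, and Hopf's lemma
gives $f=w^+$ or $f=w^-$ nearby. The strong maximum principle extends the
equality to the component.
\end{proof}

Integrating the measures $G_{f_\lambda}$ over $\lambda$, we get a measure
$\mu_i\ge0$ on $\partial\Omega$. By the coarea formula,
\begin{equation}\label{mu}
\int\eta\,d\mu_i=\int_\Sigma\eta(1-N_i^2)-\kappa\int_\Omega\eta
+\int_\Omega\langle W_i,\nabla\eta\rangle,\qquad\eta\in C^1_c(X_c).
\end{equation}
Here $\Sigma$ is the regular part of $\partial\Omega$, and
$W_i=J_{f_\lambda}/\varphi$ on $D_\lambda$, so that $|W_i|\le1$.

\begin{lemma}\label{symmetry}
Let $\Omega$ be admissible. Suppose that for almost every $\lambda$ there is a
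solution $f$ on $D_\lambda$ with $0\le f\le\min(w,L)$ and $G_f=0$. Then every
component $U$ of $\Omega$ has the form
$$U=\{|x_i-b_i|<v_i\},$$
where $b_i\in\R$, and $v_i$ is a solution on $U\cap P_{b_i}$ with
$0<v_i\le L$.
\end{lemma}

\begin{proof}
By Lemma \ref{flux}, $w=f\le L$ for almost every $\lambda$. So all chords have
coordinate length at most $2L$. For $p\in\Omega$ let $(u,v)$ be the chord
through $p$, and put $m(p)=(u+v)/2$. For almost every $\lambda$, the function
$m-\lambda=(w^+-w^-)/2$ does not change sign on any component of $D_\lambda$.

Let $Q$ be a closed disc in some $D_{\lambda_0}$. Put $\alpha=\max_Qu$ and
$\beta=\min_Qv$, which exist by semicontinuity. The translate of $Q$ to
$P_\lambda$ lies in $\Omega$ for $\alpha<\lambda<\beta$. Hence the open
intervals $(\alpha,\beta)$ and $(\inf_Qm,\sup_Qm)$ are disjoint. Evaluating $m$
where $v=\beta$ and where $u=\alpha$ gives $\inf_Qm<\beta$ and
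$\sup_Qm>\alpha$. So the second interval is empty.

Thus $m$ is locally constant, and it has a constant value $b_i$ on $U$. This
gives the form of $U$. For almost every $\lambda>b_i$ we have $w^+<w^-$ on
$U\cap P_\lambda$, so $v_i+b_i-\lambda=f$ there. Hence $v_i$ is a solution.
\end{proof}

\subsection{Proof of Theorem \ref{periodic}}

If $\kappa\le\kappa_0$, then $e^r$ is subharmonic on $\Sigma$ by
\eqref{subharm}, and so it is constant. This proves the inequality and part 1.

Let $\kappa>\kappa_0$. If $\Sigma$ is embedded, it separates $\mathcal M$,
since any loop can be moved off it in the direction $\partial_r$. Its mean
convex side contains no torus $\mathbb T(s)$, because moving that torus to a
first contact would give $\kappa\le\kappa_0$. So this side is compact. In all
cases, then, $\Sigma$ bounds a compact manifold $\overline\Omega$ immersed in
$\mathcal M$. Comparison at the maximum of $r$ shows that $N$ points outward.

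Pull $\Omega$ back by the covering $X_c\to\mathcal M$. We obtain a manifold
$\widetilde\Omega$ with an action of $\Lambda$, and an equivariant local
isometry into a slab with bounded multiplicity. The three lemmas hold on
$\widetilde\Omega$, with chords and squares taken in $\widetilde\Omega$.
Injectivity was used only for the bound $\omega\le C$ and for the Sobolev
inequality. The first follows from the bound on the multiplicity, and the
second by summing a function over the sheets.

The measures $\mu_i$ and the fields $W_i$ are $\Lambda$-invariant. Take in
\eqref{mu} a function $\eta$ whose translates under $\Lambda$ add up to $1$ on
the slab. This shows that the mass of $\mu_i$ in the quotient is
$$\mathcal F_i=\int_\Sigma(1-N_i^2)-\kappa\operatorname{vol}(\Omega)\ge0 .$$
On the other hand, \eqref{divr} and \eqref{firstvar} with $Z=\partial_r$ give
$$\mathcal F_1+c\,\mathcal F_2=0 .$$
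Therefore $\mu_1=0$, and also $\mu_2=0$ if $c>0$. Let $U$ be a component of
$\widetilde\Omega$.

Suppose that $c>0$. Lemma \ref{symmetry} applies in both directions, so
$\overline U$ is compact. Shrinking the chords in the two directions retracts
$U$ onto $U\cap\{x=b\}$. This is a connected curve with $r$ as a local
coordinate, hence an interval. So $U$ is contractible and injects into $X_c$,
and $\partial U$ is an $H$-sphere.

Suppose that $c=0$. The stabilizer of $U$ in $\Lambda$ preserves the plane
$x_1=b_1$, so it consists of vertical translations. Thus $\overline\Omega$
immerses in $\hr$ or in $\mathbb H^2\times\mathbb S^1$. As in \cite{HH,Men},
Alexandrov reflection in vertical planes now shows that $\Sigma$ is rotational,
and is a bigraph across every vertical plane through its axis. It is therefore
a sphere or a quotient of an unduloid. \qed

\begin{remark}\label{sign}
Let $c>0$. The proof applies to the $H$-sphere itself. The Jacobi function
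$\langle\partial_i,N\rangle$ is nonnegative where $x_i>b_i$, so it is positive
there by the strong maximum principle and analyticity. Hence the sphere is
embedded and has an axis $\{x=b\}$ with
$$\operatorname{sign}N_i=\operatorname{sign}(x_i-b_i),\qquad i=1,2 .$$
We call the open region that it bounds an $H$-ball.
\end{remark}

\section{Periodic examples for $c<0$}\label{sec-examples}

Let $-1\le c<0$ and $\kappa>\kappa_0$. Choose a primitive vector
$(p,q)\in\Lambda$ with $pq\ne0$. We look for $H$-surfaces invariant under
$Y=p\partial_1+q\partial_2$. The length
$\varphi(r)=(p^2e^{2r}+q^2e^{2cr})^{1/2}$ of $Y$ first decreases and then
increases. With $\zeta=px_2-qx_1$, the orbit space has the metric
$dr^2+e^{2\kappa_0r}\varphi^{-2}d\zeta^2$. The profile curve, parametrized by
arc length, must satisfy
$$r'=-\sin\theta,\qquad\zeta'=\varphi e^{-\kappa_0r}\cos\theta,\qquad
\theta'=\kappa-\kappa_0\cos\theta .$$
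Taking $\theta$ as the parameter, we find
$$r(\theta)=s-\frac1{\kappa_0}\log\Bigl(1-\frac{\kappa_0}\kappa\cos\theta\Bigr),
\qquad
\zeta(\theta)=\frac{e^{-\kappa_0s}}\kappa\int_0^\theta
\varphi(r(\tau))\cos\tau\,d\tau ,$$
where $s$ is a free constant. For $\kappa_0=0$ the first formula reads
$r=s+\kappa^{-1}\cos\theta$.

The function $r(\theta)$ is even and decreases on $[0,\pi]$. Pairing $\tau$
with $\pi-\tau$, we see that $\zeta(\pi)>0$ if $\varphi$ increases on the range
of $r$, and $\zeta(\pi)<0$ if it decreases there. So $\zeta(\pi)=0$ for some
$s$, and the curve closes. It is simple, because $\zeta$ is odd, increases on
$(0,\pi/2)$ and decreases on $(\pi/2,\pi)$. The range of $r$ contains the
minimum point of $\varphi$, so the curve shrinks to a point as
$\kappa\to\infty$. We have proved the following.

\begin{proposition}\label{tubes}
Let $-1\le c<0$ and $H>\frac{1+c}2$. For every lattice $\Lambda$ and every
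primitive $(p,q)\in\Lambda$ with $pq\neq0$, some slab of $X_c$ contains a
properly embedded $H$-annulus invariant under $p\partial_1+q\partial_2$. Its
quotient is an Alexandrov embedded torus in $\mathcal M$, which is embedded
when $H$ is large.
\end{proposition}

\section{The Alexandrov problem in a slab}\label{sec-slab}

We now drop the lattice.

\begin{theorem}\label{slab}
Let $0<c\le1$, and let $\Sigma$ be a connected properly embedded $H$-surface
without boundary contained in a slab of $X_c$. Then either $H=\frac{1+c}2$ and
$\Sigma$ is a leaf, or $H>\frac{1+c}2$ and $\Sigma$ is an $H$-sphere.
\end{theorem}

A cutoff in the argument of Section \ref{sec-periodic} shows only that
$\mu_1+c\mu_2$ is small on average. We prove that where this measure is small,
$\Sigma$ is close to a union of tangent spheres. We then show that the forces
between these spheres decay exponentially. This lets us cut the surface at the
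necks between them with a negligible error.

Let $\slab$ be the slab, and let $\Omega$ be the component of
$X_c\setminus\Sigma$ with outer normal $N$. For $z\in\R^2$ put
$\mathcal C_R(z)=\{|x-z|<R\}$.

\begin{lemma}\label{area}
The area of $\Sigma\cap\mathcal C_1(z)$ is bounded independently of $z$. No
nonzero stationary $2$-varifold is supported in $\slab$.
\end{lemma}

\begin{proof}
The trace of the Hessian of $e^r$ on any tangent $2$-plane is at least $e^r$.
For small $\varepsilon$, the corresponding trace for
$F=e^r-\varepsilon|x-z|^2$ is at least $e^r/2$ on the compact set
$\slab\cap\{F\ge0\}$. Let $Z=F_+^2\nabla F$, cut off outside a neighborhood of
the slab. Its tangential divergence is at least $e^rF_+^2/2$ in $\slab$. The
right side of \eqref{firstvar} is bounded independently of $z$, and it is
absent for a stationary varifold.
\end{proof}

So $\Sigma\cap\mathcal C_R(0)$ has area $O(R^2)$, and logarithmic cutoffs show
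that $\Sigma$ is parabolic. If $\kappa\le\kappa_0$, the bounded function $e^r$
is subharmonic by \eqref{subharm}, so $\Sigma$ is a leaf.

From now on $\kappa>\kappa_0$. Then $\Omega$ contains no leaf, since otherwise
we could push a large square toward $\Sigma$ as in Lemma \ref{graph}. Thus
$\Omega\subset\slab$.

\subsection{Regions of small flux}

A \emph{packing} is a family of disjoint $H$-balls in $\slab$, possibly empty.
We say that $z\in\R^2$ is \emph{$\delta$-good} if there is a packing with the
following two properties in $\mathcal C_{1/\delta}(z)$. The set $\Omega$
coincides with the union of the balls outside the $\delta$-neighborhood of
their boundaries. Outside the $\delta$-neighborhood of the points where two
balls touch, $\Sigma$ is a normal graph over these boundaries with $C^3$ norm
less than $\delta$.

\begin{proposition}\label{compactness}
For each $\delta>0$ there is $\varepsilon>0$ with the following property.
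Suppose that an admissible set $\Omega'$ coincides with $\Omega$ in
$\mathcal C_{1/\varepsilon}(z)$, and that its measures satisfy
$(\mu_1'+c\mu_2')(\mathcal C_{1/\varepsilon}(z))<\varepsilon$. Then $z$ is
$\delta$-good.
\end{proposition}

\begin{proof}
Take counterexamples with $\varepsilon_k\to0$, and translate the points $z_k$
to $0$. Call $\Sigma_k$ and $\Omega_k$ the translates of $\Sigma$ and $\Omega$.
We use the standard theory of varifolds \cite{Al,Si}, through a local isometric
embedding of $X_c$ in a Euclidean space.

By Lemma \ref{area}, a subsequence of $\Sigma_k$ converges to an integral
varifold $V$ with bounded mean curvature. By monotonicity it converges to
$\Sigma_\infty=\spt V$ locally in the Hausdorff sense. We may assume that, off
$\Sigma_\infty$, the sets $\Omega_k$ converge to a union $\Omega_\infty$ of
components of $X_c\setminus\Sigma_\infty$. This set is $H$-convex: make the
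contact of a test domain strict, and move the domain until it first touches
$\Sigma_k$. Formula \eqref{firstvar} passes to the limit. So the multiplicity
$\theta$ and the mean curvature vector $\mathbf h$ of $V$ (the trace) satisfy
\begin{equation}\label{h}
\theta|\mathbf h|=\kappa\ \text{ on the reduced boundary }
\partial^*\Omega_\infty,\qquad\mathbf h=0\ \text{ elsewhere.}
\end{equation}

\medskip\noindent\emph{Step 1: $\Omega_\infty$ is admissible.}
Menne \cite[Theorem 1]{Me} proved that an integral varifold with locally
bounded first variation is almost all covered by countably many $C^2$
submanifolds, whose mean curvatures agree with $\mathbf h$ almost everywhere.
Thus almost every $p\in\Sigma_\infty$ lies on a $C^2$ surface $M\subset X_c$
with mean curvature vector $\mathbf h(p)$ at $p$, and with
$\|V\|(B_\rho(p)\setminus M)=o(\rho^2)$.

Let $d$ be the signed distance to $M$, and let $\omega(\rho)$ be the supremum
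of $|d|$ on $\Sigma_\infty\cap B_\rho(p)$. Since $d$ is $C^2$, we have
$\Delta_V|d|\ge-C$ weakly. Fix $\tau\in(0,1)$. The mean value inequality on
balls of radius $\tau\rho$ gives
$$\omega(\rho)\le o(1)\,\omega(2\rho)+C\tau^2\rho^2\qquad(\rho\to0).$$
Iterating, and then letting $\tau\to0$, we get $\omega(\rho)=o(\rho^2)$.

So for each $\tau>0$ the two regions $\{\pm d>\tau\dist(\cdot,p)^2\}$ miss
$\Sigma_\infty$ near $p$. Let $p\in\partial\Omega_\infty$. If neither region
lies in $\Omega_\infty$, then $p$ is thin. Otherwise $H$-convexity gives
$|\mathbf h(p)|\ge\kappa$. By \eqref{h}, $\theta(p)=1$ and
$p\in\partial^*\Omega_\infty$. Allard's theorem then shows that $\Sigma_k$
converges smoothly with multiplicity one near $p$, and $p$ is regular.

\medskip\noindent\emph{Step 2: symmetry.}
Fix $i$. After passing to a subsequence, for almost every $\lambda$ the
measures $G_{f_k}$ tend to zero locally, where $f_k$ is the solution of
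Lemma~\ref{graph} for the $k$th translated set $\Omega'$. For such a $\lambda$,
a further subsequence of $f_k$ converges locally smoothly on
$\Omega_\infty\cap P_\lambda$ to a solution $f$ with $0\le f\le L$. Hausdorff
convergence gives $f\le w$.

For almost every $\lambda$, the integral over $D$ in $G_{f_k}(\eta)$ converges
by dominated convergence. For $\eta\ge0$, the integral over $\Gamma$ is lower
semicontinuous, by the smooth convergence in Step 1. Hence $G_f\le0$, and so
$G_f=0$. Lemma \ref{symmetry} applies to $\Omega_\infty$ in both directions.

\medskip\noindent\emph{Step 3: each component $U$ of $\Omega_\infty$ is an
$H$-ball.}
We may assume that $b=0$. Then $U$ is bounded and
$$U=\{|x_1|<v_1(x_2,r)\}=\{|x_2|<v_2(x_1,r)\} .$$
The second description gives $\partial_2v_1\le0$ for $x_2>0$. This function
solves the linearized equation. It is not identically zero, because
Lemma~\ref{flux} excludes cylindrical pieces. So $\partial_2v_1<0$ for $x_2>0$,
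and likewise $\partial_1v_2<0$ for $x_1>0$.

Let $r(U)=(r_-,r_+)$, and let $p\in\partial U$ have $r_-<r<r_+$. If $x_1\ne0$
at $p$, then $|x_2|<v_2(0,r)$ by strict monotonicity, so $p$ lies on the graph
of $v_1$ or of $-v_1$. The same holds with the indices exchanged. Hence
$S=\partial U\cap\{r_-<r<r_+\}$ is a smooth $H$-surface. We now examine the
level $r_+$; for $r_-$, replace $\partial_r$ by $-\partial_r$.

Put $u=r_+-r$. Almost no point of the leaf $\{u=0\}$ is regular, since
$\kappa>\kappa_0$. By Step 1, $U$ has density zero at almost every point of
this leaf. Therefore
\begin{equation}\label{vol}
\operatorname{vol}(U\cap\{u<\tau\})=o(\tau).
\end{equation}
In particular $\partial U=\overline S$, and the leaf contributes no boundary
term for bounded fields.

On $U\cap\{x_1\neq0\}$ let $\Xi$ be the unit field obtained by translating $N$
along each half chord. Then $\dv\Xi=\kappa$. Let $Z$ be a vector field
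supported near a point of the leaf with $x_1\ne0$. Take
$\chi\in C_c^\infty(\{x_1\ne0\})$ with $0\le\chi\le2$ and $\chi=2$ on $\spt Z$.
Apply the divergence theorem on $U$ to $(\tau\chi-u)_+(\Xi-\partial_r)$. Since
$\langle\partial_r,\Xi-\partial_r\rangle\le0$, we obtain
\begin{equation}\label{excess}
\int_{S\cap\spt Z\cap\{u<\tau\}}(1-N_r)
\le C\operatorname{vol}(U\cap\{u<2\tau\})=o(\tau).
\end{equation}

Now insert $\xi(u/\tau)Z$ in \eqref{firstvar} for $U$, where $\xi=0$ near $0$
and $\xi=1$ on $[1,\infty)$. The derivative of $\xi$ produces a volume term,
which is $o(1)$ by \eqref{vol}, and the term
$\tau^{-1}\int_S\xi'\langle\partial_r^\top,Z\rangle$. Write
$$\partial_r^\top=(1-N_r)(\partial_r+N)-(N-N_r\partial_r).$$
The first part contributes $o(1)$ by \eqref{excess}. The second contributes, up
to sign, $\tau^{-1}\int_U\xi'\dv(Z-\langle Z,\partial_r\rangle\partial_r)$,
which is $o(1)$ by \eqref{vol}. So \eqref{firstvar} holds for $U$ and $Z$. The
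same argument works where $x_2\ne0$. The remaining point, on the axis, is
removable because $\|V\|(B_\rho)\le C\rho^2$. Thus $S$ is a varifold with
bounded mean curvature in all of $X_c$.

Let $p\in\partial U\cap\{u=0\}$. The tangent cones of $S$ at $p$ lie in a
half-space, so they are supported in its boundary plane. Given $\tau>0$, it
follows that $S\cap B_{2\rho}(p)\subset\{u<\tau\rho\}$ for small $\rho$. Let
$\psi$ equal $1$ on $B_\rho(p)\cap\{|u|\le\tau\rho\}$ and decrease linearly to
$0$ within distance $\tau\rho$. The divergence theorem for $\psi\,\Xi$ gives
$$\int_S\psi\le\int_U(\kappa\psi+|\nabla\psi|)+2\int_{U\cap\{x_1=0\}}\psi
\le(1+C\tau+o(1))\pi\rho^2 .$$
So $S$ has density one at $p$, and $\partial U$ is smooth there by Allard's
theorem. Since $U$ is contractible, $\partial U$ is an $H$-sphere.

\medskip
Thus $\Omega_\infty$ is the union of a packing. Two of its spheres meet in a
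null set, by analyticity. Subtracting all the spheres from $V$ leaves a
stationary varifold, which is zero by Lemma \ref{area}. Allard's theorem now
gives smooth convergence with multiplicity one away from the contact points.
So $z_k$ is $\delta$-good for large $k$, a contradiction.
\end{proof}

\subsection{Forces between the spheres}

For an $H$-ball $B\subset\slab$ with axis $\{x=b\}$ and $h=\inf_Br$, put
$Z_B=e^{\sigma h}K_b$. We claim that for small $\sigma>0$
\begin{equation}\label{transverse}
\langle Z_{B'}-Z_B,N\rangle>0
\end{equation}
at every contact point $q$ of two disjoint balls $B,B'$, where $N$ is the outer
normal of $B$.

By Remark \ref{sign}, the numbers $N_i$, $q_i-b_i$ and $b_i'-q_i$ have the same
sign. Hence
$$\langle K_{b'}-K_b,N\rangle
=\sum_ia_i(b_i'-b_i)\langle\partial_i,N\rangle\ge0 .$$
As $c>0$, equality holds only if $q$ lies on both axes. In that case one ball
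is on top of the other, and $(h'-h)\langle K_{b'},N\rangle>0$. Now
$$e^{-\sigma h}\langle Z_{B'}-Z_B,N\rangle=\langle K_{b'}-K_b,N\rangle
+\sigma(h'-h)\langle K_{b'},N\rangle+O(\sigma^2).$$
The triples $(B,B',q)$ form a compact set modulo translations, and the claim
follows. We fix such a $\sigma$.

Three disjoint balls have no common boundary point. By compactness, there is
$\rho>0$ such that no set of diameter $10\rho$ meets three disjoint balls, and
such that \eqref{transverse} holds uniformly within distance $2\rho$ of the
contact set. For each touching pair, choose a smoothly bounded open set
$A\subset\partial B$ that contains the contact set and lies within $\rho$ of
it. The same $A$ serves for all nearby pairs, so finitely many suffice up to
isometry.

We therefore obtain a symmetric neighborhood of the set of touching pairs,
whose members we call \emph{adjacent}, with the following property. For each
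adjacent pair, one of the finitely many sets $A$ lies within $2\rho$ of $B'$
and satisfies
$$\langle Z_{B'}-Z_B,N\rangle\ge1/C\ \text{ on }\overline A,\qquad
\dist(\partial B\setminus A,B')\ge1/C .$$
All these constants are independent of $\delta$. In what follows, $o(1)$ tends
to zero with $\delta$.

For each $\delta$-good point $z$, take the balls of its packing that meet
$\mathcal C_{1/(2\delta)}(z)$. All these balls approximate $\Omega$, so any two
of them are either $o(1)$-close, or $o(1)$-close to a disjoint pair. Keeping
one from each group of close balls, we get a family $\{B_\alpha\}$, with axes
$b_\alpha$ and fields $Z_\alpha$. Write $\alpha\sim\beta$ for adjacent balls,
and $A_{\alpha\beta}\subset\partial B_\alpha$ for the set just described. The
constructions below are made within distance $1/(4\delta)$ of the good points.

For small $\delta$, the surface $\Sigma$ contains a graph $\Sigma_\alpha$ of
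$C^3$ norm $o(1)$ over
$\partial B_\alpha\setminus\bigcup_\beta A_{\alpha\beta}$. This graph extends a
fixed distance beyond its boundary. Let $\gamma_{\alpha\beta}$ be the part of
$\partial\Sigma_\alpha$ over $\partial A_{\alpha\beta}$. The rest of $\Sigma$
splits into mutually separated compact \emph{necks} $\Sigma_{\alpha\beta}$,
with boundary $\gamma_{\alpha\beta}\cup\gamma_{\beta\alpha}$. A neck may be
disconnected, and we need no information on its shape.

The function $\langle Z_\beta-Z_\alpha,N\rangle$ is a positive Jacobi function
on $\overline{A_{\alpha\beta}}$, so this domain is strictly stable. By the
implicit function theorem, $\gamma_{\alpha\beta}$ bounds an $H$-graph
$\Delta_{\alpha\beta}$ over $A_{\alpha\beta}$ with $C^2$ norm $o(1)$. Let
$\Omega_\alpha$ be the region bounded by $\Sigma_\alpha$ and these graphs.

We claim that $\Omega_\alpha\subset\Omega$. The flow of $Z_\beta-Z_\alpha$ for
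a small fixed negative time moves $\Delta_{\alpha\beta}$ a definite distance
into $B_\alpha$, and so into $\Omega$. For all negative times in between, the
boundary of the moved graph lies in $\Omega$. By the strong maximum principle,
the graph cannot touch $\Sigma$ before time zero. This proves the claim.

Along $\gamma_{\alpha\beta}$, let $\nu$ and $\tilde\nu$ be the unit conormals
pointing into $\Sigma_{\alpha\beta}$ and into $\Delta_{\alpha\beta}$. For a
Killing field $Z$ put
$$F_{\alpha\beta}(Z)=\int_{\gamma_{\alpha\beta}}\langle\nu-\tilde\nu,Z\rangle,
\qquad T_{\alpha\beta}=\int_{\gamma_{\alpha\beta}}|\nu-\tilde\nu| .$$
Apply the first variation formula to $\partial\Omega_\alpha$, and to the cycle
$\Sigma_{\alpha\beta}-\Delta_{\alpha\beta}-\Delta_{\beta\alpha}$. This gives
\begin{equation}\label{balance}
\sum_{\beta\sim\alpha}F_{\alpha\beta}=0,\qquad
F_{\alpha\beta}+F_{\beta\alpha}=0 .
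\end{equation}
Since $\Omega_\alpha\subset\Omega$, the vector $\nu-\tilde\nu$ is a nonnegative
multiple of $N+o(1)$. We now fix $\delta$ so small that all of the above holds
and
\begin{equation}\label{tension}
T_{\alpha\beta}/C\le F_{\alpha\beta}(Z_\beta-Z_\alpha)\le C\,T_{\alpha\beta}.
\end{equation}
The middle term is symmetric in $\alpha$ and $\beta$, so
$T_{\beta\alpha}\le CT_{\alpha\beta}$. Let $\mathcal B\subset\R^2$ be the set
of points that are not $\delta$-good.

\begin{lemma}\label{decay}
We have $T_{\alpha\beta}\le Ce^{-\dist(b_\alpha,\mathcal B)/C}$. In particular,
$T_{\alpha\beta}=0$ if $\mathcal B$ is empty.
\end{lemma}

\begin{proof}
Let $\eta_\alpha\ge0$ be finitely supported weights that vanish unless
$b_\alpha$ is good. Summing over ordered adjacent pairs, \eqref{balance} gives
$$\sum\eta_\alpha F_{\alpha\beta}(Z_\beta-Z_\alpha)
=\sum(\eta_\alpha-\eta_\beta)F_{\alpha\beta}(Z_\beta).$$
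By \eqref{tension}, $\sum\eta_\alpha T_{\alpha\beta}\le
C\sum|\eta_\alpha-\eta_\beta|T_{\alpha\beta}$.

Fix $z$, and let $S(R)$ be the sum of the $T_{\alpha\beta}$ with
$|b_\alpha-z|\le R$. Let $\ell$ bound the distance between adjacent axes. Take
$\eta_\alpha=1$ for $|b_\alpha-z|\le R$, and $\eta_\alpha=0$ otherwise. We get
$S(R)\le C(S(R+\ell)-S(R-\ell))$, and hence
$$S(R-\ell)\le\frac C{C+1}\,S(R+\ell)\qquad
\text{for }R+\ell<\dist(z,\mathcal B).$$
Also $S(R)\le C(1+R^2)$ in this range. Iteration gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{slab}}

Suppose that $\mathcal B$ is not empty. Let $R$ be large, and discard the balls
whose axes are at distance greater than $R$ from $\mathcal B$. Remove from
$\Sigma$ the graphs $\Sigma_\beta$ of the discarded balls and all their necks.
Whenever $B_\alpha$ is kept and an adjacent $B_\beta$ is discarded, close the
surface with $\Delta_{\alpha\beta}$.

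The resulting piecewise smooth surface $\Sigma'$ bounds a set
$\Omega'\subset\Omega$, which equals $\Omega_\alpha$ near each such
$\Delta_{\alpha\beta}$. The edges $\gamma_{\alpha\beta}$ of $\Sigma'$ lie on
$\Sigma$, so $\Omega'$ is $H$-convex there too, and it is admissible. It
coincides with $\Omega$ over the $(R-C)$-neighborhood of $\mathcal B$, and it
lies over the $(R+C)$-neighborhood.

Put $\eta=\exp\bigl(-R^{-3}\sqrt{1+|x|^2}\bigr)$. By the area bounds, we may
use $\eta$ in \eqref{mu} and $\eta\,\partial_r$ in the first variation formula
for $\Sigma'$. Together with \eqref{divr}, these give
\begin{equation}\label{final}
\int\eta\,d(\mu_1'+c\mu_2')\le C\int_{\Sigma'}|\nabla\eta|
+C\int_{\Omega'}|\nabla\eta|
+C\sum_{\text{edges}}\eta(b_\alpha)T_{\alpha\beta}.
\end{equation}
Let $\mathcal N$ be a maximal $1$-separated subset of $\mathcal B$, and put
$E=\sum_{z\in\mathcal N}\eta(z)$. Then $0<E<\infty$. The function $\eta$ varies
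by a bounded factor on discs of radius $2R$. By Lemmas \ref{area} and
\ref{decay}, the right side of \eqref{final} is therefore at most
$$CR^2\bigl(R^{-3}+e^{-R/C}\bigr)E .$$
On the other hand, let $\varepsilon$ be given by Proposition~\ref{compactness};
it does not depend on $R$. For large $R$, the measure $\mu_1'+c\mu_2'$ gives
mass at least $\varepsilon$ to each $\mathcal C_{1/\varepsilon}(z)$ with
$z\in\mathcal N$. These sets overlap at most $C\varepsilon^{-2}$ times. So the
left side of \eqref{final} is at least $\varepsilon^3E/C$. This is a
contradiction for large $R$.

Hence $\mathcal B$ is empty, and all the $T_{\alpha\beta}$ vanish by
Lemma~\ref{decay}. Each graph $\Delta_{\alpha\beta}$ then lies on one side of
$\Sigma$ and is tangent to it along $\gamma_{\alpha\beta}$. By Hopf's lemma and
the strong maximum principle, it is contained in $\Sigma$. So $\Sigma$ contains
the sphere $\partial\Omega_\alpha$, and it equals this sphere because it is
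connected. \qed

\begin{remark}
Two natural extensions are not proved here. The first is to replace the slab in
Theorem \ref{slab} by a half-space $\{r\le r_1\}$; our proof uses the lower
bound on $r$. The second is to allow nonsymmetric matrices $A$. There the
reflections are missing, and the question contains the Alexandrov problem in
$\R^2\rtimes_A\R$ itself.
\end{remark}

\end{document}
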